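\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
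\newcommand{\wC}{\widetilde{C}}

\title[CLT for star-generators on the Thoma simplex]
{The central limit theorem for star-generators of $S_\infty$
on the whole Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the limit law in the central limit theorem for the
star-generators of $S_\infty$, for every extremal character. Campbell,
K\"ostler and Nica did this when the Thoma parameter $(\alpha,\beta)$ has
$\beta=0$ and finitely many non-zero $\alpha_i$, adding up to $1$. In general
the limit is the law of a matrix $G+\sqrt{\theta}\,\Delta$. The entries of $G$
satisfy canonical commutation or anticommutation relations, $\Delta$ is the
adjacency matrix of a union of half-lines, and
$\theta=1-\sum\alpha_i-\sum\beta_i$. The result also holds for processes. The
Fourier transforms converge at the rate $n^{-1/2}$, uniformly over all
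characters, and this order cannot be improved. The limit law is absolutely
continuous except for the trivial and sign characters.
\end{abstract}

\maketitle

\section{Introduction}

A character of the infinite symmetric group $S_\infty$ turns permutations into
non-commutative random variables. The star-generators $\gamma_n=(0,n)$ then
form an exchangeable sequence, whose partial sums are conjugate to the
Jucys--Murphy elements. Biane \cite{Bi} proved that, for the regular character,
the normalized partial sums converge to the semicircle law.

The extremal characters were classified by Thoma \cite{Th}. They are indexed by
pairs of sequences
\begin{equation}\label{eq:thoma}
\alpha_1\ge\alpha_2\ge\cdots\ge0,\quad \beta_1\ge\beta_2\ge\cdots\ge0,\quad
\theta:=1-\sum_i\alpha_i-\sum_i\beta_i\ge0,
\end{equation}
and Biane's case is $\theta=1$. K\"ostler and Nica \cite{KN} found the limit
law for $\alpha_1=\cdots=\alpha_d=1/d$, and asked what happens for other
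extremal characters \cite[Remark 1.3(3)]{KN}. The closest earlier work is that
of Campbell, K\"ostler and Nica \cite{CKN}, who treat
\begin{equation}\label{eq:ckn}
\alpha=(w_1,\dots,w_d,0,0,\dots),\qquad \beta=0,\qquad\theta=0 .
\end{equation}
They centre the generators by an operator $A_0$ studied by Gohm and K\"ostler
\cite{GK}. Their main result \cite[Theorem 2.9]{CKN} identifies the limit as the
law of a ``traceless CCR-GUE'' matrix of size $d$.

In this paper all the restrictions in \eqref{eq:ckn} are removed. The existence
of a limit follows from general theorems on exchangeable sequences
\cite{BS,Ko}; what is new is its identification. Two features appear that are
absent from \eqref{eq:ckn}.

\smallskip\noindent
(a) An entry which joins an $\alpha$-index to a $\beta$-index satisfies the
canonical anticommutation relations (CAR) instead of the canonical commutation
relations (CCR). The signs in the fermionic Wick formula have to be matched
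with the signs in Thoma's formula.

\smallskip\noindent
(b) The mass $\theta$ is not carried by any index, and it interacts with all
of them. We show that it is accounted for exactly by attaching a half-line to
every index and adding one more half-line. The new vertices get weight zero,
the edges get the coefficient $\sqrt\theta$, and the rule for the CCR/CAR
entries is kept on the enlarged index set.

\smallskip
The result is Theorem \ref{thm:main}, which contains the limit laws of
\cite{Bi}, \cite{KN} and \cite{CKN} as special cases. We also prove a process
version, a uniform rate of convergence, and absolute continuity of the limit.

Several tools are borrowed. The appearance of CCR and CAR in algebraic central
limit theorems goes back to \cite{GW,vW}. Our realization of the entries is the
one of Araki--Woods and Araki--Wyss \cite{AW,AWy}. The expansion of a character
as a sum over colourings is that of Vershik and Kerov \cite{VK}. Fock-type
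spaces for general functions on pair-partitions were constructed in \cite{GM}.
Thoma characters were used in that setting in \cite{BG}, with a different
function on pair-partitions (see \cite[Remark 4.11]{CKN}). The central limit
theorems of \cite{Bu,Me} for Thoma characters concern rows and columns of
random Young diagrams, which is a different question.

\medskip\noindent
{\bf Organisation of the paper.}

\noindent -- Section 2 describes the matrix and states the results.

\noindent -- Section 3 reviews the centering and writes the limit moments as
sums over pair-partitions.

\noindent -- Section 4 gives a similar formula for the moments of the matrix.

\noindent -- Section 5 matches the two formulas term by term, which proves the
main theorem.

\noindent -- Sections 6 and 7 deal with the rate of convergence and with
absolute continuity.

\section{Presentation of results}

\subsection{The framework.}

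\begin{notation}\label{not:char}
{\em (Characters.)}
We let $S_\infty$ be the group of finite permutations of
$\bN_0=\{0,1,2,\dots\}$, and we put $\gamma_n=(0,n)$ for $n\ge1$. A
{\em character} is a positive definite class function $\chi$ which is $1$ at
the unit. Its value on an $m$-cycle is denoted by $p_m$.

Let $\Omega$ be the set of pairs $\omega=(\alpha,\beta)$ as in
\eqref{eq:thoma}, with the topology of coordinatewise convergence. Given
$\omega$, we list its non-zero coordinates as $(w_i)_{i\in I}$, where $I$ may be
empty, finite or infinite. We put $\ee_i=1$ if $w_i$ comes from $\alpha$,
$\ee_i=-1$ if it comes from $\beta$, and $x_i=\ee_iw_i$. We add one more index
$o$, with $\ee_o=1$, and define a probability vector on $I_o=I\cup\{o\}$ by
\[
\pi_i=w_i\quad(i\in I),\qquad \pi_o=\theta .
\]
Thoma's theorem (\cite{Th}, see also \cite{BO}) says that the extremal
characters are the functions
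\begin{equation}\label{eq:chi}
\chi_\omega(\sigma)=\prod_{\substack{Z\text{ orbit of }\sigma\\ |Z|\ge2}}p_{|Z|},
\qquad p_m=\sum_{i\in I}\ee_i^{m-1}w_i^m\quad(m\ge2).
\end{equation}
These $p_m$ are continuous on $\Omega$, and every character has the form
$\int_\Omega\chi_\omega\,d\mathbb P(\omega)$ for a Borel probability measure
$\mathbb P$.
\end{notation}

\begin{notation}
{\em (The normalized sums.)}
For a character $\chi$, let $U$ be the GNS representation, $\cM$ the von Neumann
algebra it generates, and $\tr$ the normal trace on $\cM$ with
$\tr\,U(\sigma)=\chi(\sigma)$. The operators $U_n=U(\gamma_n)$ converge weakly
to a selfadjoint contraction $A_0$ (Lemma \ref{lem:A0}). We put
\[
X_n=U_n-A_0,\qquad s_n(t)=\frac1{\sqrt n}\sum_{1\le r\le nt}X_r\quad(t\ge0),
\]
and we denote by $\mu_n$ the law of $s_n(1)$ in $(\cM,\tr)$.
\end{notation}

\subsection{The limit law as the law of a matrix.}

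\begin{notation}
{\em (Graded Fock space.)}
Let $K=K_+\oplus K_-$ be a Hilbert space, with vectors in $K_+$ called even and
vectors in $K_-$ called odd. We write $\cF(K)$ for the tensor product of the
symmetric Fock space over $K_+$ and the antisymmetric Fock space over $K_-$. Its
vacuum vector is $\Phi$, its vacuum state is $\varphi$, and $c(f)$ is the
creation operator of $f\in K$. Inner products are linear in the first variable.
\end{notation}

\begin{definition}\label{def:matrix}
{\em (The matrix $M$.)}
Fix $\omega\in\Omega$. Let $T=I_o\times\bN_0$, and identify $i\in I_o$ with
$(i,0)$. We put $\ee_{(i,m)}=\ee_i$, and $w_u=x_u=0$ for $u\in T\setminus I$.
Let $\Delta$ be the adjacency matrix of the graph on $T$ which joins $(i,m)$ to
$(i,m+1)$ for all $i$ and $m$.

Let $K$ have an orthonormal basis $(f_{v,i})_{v\in T,\,i\in I}$, where $f_{v,i}$
is even if $\ee_v=\ee_i$ and odd otherwise. Put
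\begin{equation}\label{eq:eta}
\eta=\sum_{i\in I}\ee_i\sqrt{w_i}\,f_{i,i},\qquad \kappa=\frac1{1+\sqrt\theta}.
\end{equation}
For $u,v\in T$ put $\zeta_{u,v}=\sqrt{w_u}f_{v,u}-\kappa\,\delta_{u,v}\,x_u\eta$
if $u\in I$, and $\zeta_{u,v}=0$ otherwise. We define
\[
a_{u,v}=c(\zeta_{u,v})+c(\zeta_{v,u})^*,\qquad G=[a_{u,v}]_{u,v\in T},\qquad
M=G+\sqrt\theta\,\Delta .
\]
The matrix $M$ acts on $\ell^2(T)\otimes\cF(K)$, and we consider it with respect
to the state
\[
\varphi_\omega(Y)=\sum_{i\in I}w_i\,\varphi(Y_{i,i})+\theta\,\varphi(Y_{o,o}).
\]
By Lemma \ref{lem:bounds}, $M$ is essentially selfadjoint. Its law with respect
to $\varphi_\omega$ is denoted by $\mu_\omega$.
\end{definition}

\begin{remark}\label{rem:entries}
{\em (The entries of $G$.)}
We have $\|\eta\|^2=1-\theta$ and $2\kappa-\kappa^2(1-\theta)=1$. Hence
\begin{equation}\label{eq:gram}
\la\zeta_{u,v},\zeta_{u',v'}\ra=\delta_{u,u'}\delta_{v,v'}\,w_u
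-\delta_{u,v}\delta_{u',v'}\,x_ux_{u'} .
\end{equation}
This gives the following description. For $u\ne v$ one has
$a_{u,v}^*=a_{v,u}$, $\varphi(a_{u,v}a_{v,u})=w_v$, and
\[
\begin{array}{ll}
a_{u,v}a_{v,u}-a_{v,u}a_{u,v}=w_v-w_u&\text{if }\ee_u=\ee_v,\\[2pt]
a_{u,v}a_{v,u}+a_{v,u}a_{u,v}=w_v+w_u&\text{if }\ee_u\ne\ee_v.
\end{array}
\]
All other pairs of entries commute, except that two entries of the second kind
anticommute. The $a_{i,i}$ with $i\in I$ form a centred Gaussian family with
covariance $\delta_{i,j}w_i-x_ix_j$. The sum $\sum_i\ee_ia_{i,i}$ has variance
$\theta(1-\theta)$, so $G$ has supertrace zero when $\theta=0$. Finally,
$a_{u,v}=0$ when neither $u$ nor $v$ is in $I$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\omega\in\Omega$ be arbitrary and let $\chi=\chi_\omega$. Then $\mu_n$
converges, weakly and in moments, to the law $\mu_\omega$ of
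$M=G+\sqrt\theta\,\Delta$.
\end{theorem}

\begin{corollary}\label{cor:mix}
The map $\omega\mapsto\mu_\omega$ is weakly continuous. For any character
$\chi=\int\chi_\omega\,d\mathbb P(\omega)$, the laws $\mu_n$ converge weakly and
in moments to $\mu_\chi:=\int\mu_\omega\,d\mathbb P(\omega)$.
\end{corollary}

\begin{example}\label{ex}
$1^o$ If $\theta=1$, then $M$ is the adjacency matrix of one half-line, and
$\mu_\omega$ is the semicircle law.

\noindent $2^o$ If $\theta=0$, then the subspace
$\ell^2(I)\otimes\cF(\ell^2(I\times I))$ is invariant under $M$, so only the
corner $[a_{i,j}]_{i,j\in I}$ matters. In the case \eqref{eq:ckn} this corner is
a traceless CCR-GUE matrix in the sense of \cite[Definition 2.8]{CKN}.

\noindent $3^o$ Let $\alpha_1,\beta_1>0$ with $\alpha_1+\beta_1=1$, and put
$b=\alpha_1\beta_1$. The two diagonal entries of the corner are equal, with
variance $b$. The square of its off-diagonal part is a projection of expectation
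$2b$. Therefore
\[
\mu_\omega=N(0,b)*\bigl(b\,\delta_{-1}+(1-2b)\,\delta_0+b\,\delta_1\bigr).
\]
\end{example}

\subsection{Processes, rate of convergence and regularity.}

Definition \ref{def:Mh} below introduces operators $M(h)$ which depend linearly
on a vector $h$ in a real Hilbert space. Each $M(h)$ with $\|h\|=1$ has the same
law as $M$. They act on the same space as the diagonal matrix
$A=\mathrm{diag}(x_u)$. We will deduce Theorem \ref{thm:main} from the next
statement.

\begin{theorem}\label{thm:process}
Let $\chi=\chi_\omega$, and take the Hilbert space to be $L^2(\bR_+)$. As
$n\to\infty$, every joint moment of $A_0$ and $(s_n(t))_{t\ge0}$ converges to
the corresponding joint moment of $A$ and $(M(1_{[0,t]}))_{t\ge0}$ with respect
to $\varphi_\omega$.
\end{theorem}

We write $\widehat\mu(t)=\int e^{\ii ty}\,d\mu(y)$.

\begin{theorem}\label{thm:rate}
For every character $\chi$ and every $n\ge1$,
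\[
\frac{|p_2-p_4|}{3\sqrt n}\ \le\
\sup_{t\ne0}\frac{|\widehat{\mu_n}(t)-\widehat{\mu_\chi}(t)|}{|t|^3}
\ \le\ \frac{2(1-p_3)}{3\sqrt n}.
\]
\end{theorem}

In particular the character may vary with $n$: if $\omega_n\to\omega$, then the
law of $s_n(1)$ under $\chi_{\omega_n}$ tends to $\mu_\omega$. We do not
determine the optimal rate in the Kolmogorov or Wasserstein distance.

\begin{theorem}\label{thm:ac}
If $\alpha_1=1$ or $\beta_1=1$, then $\mu_\omega=\delta_0$. For every other
$\omega\in\Omega$ the law $\mu_\omega$ is absolutely continuous, and its support
is bounded only when $\theta=1$.
\end{theorem}

\section{Background: the operator $A_0$ and the limit moments}

In this section $\chi$ is any character. The arguments are those of
\cite{BS,GK,CKN}, and we include them to show that they do not use
\eqref{eq:ckn}. Let $\cM_r$ be the von Neumann algebra generated by the $U_s$
with $s\ne r$.

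\begin{lemma}\label{lem:A0}
The $U_n$ converge in the weak operator topology to a selfadjoint contraction
$A_0$, which belongs to every $\cM_r$. Moreover:

\noindent $1^o$ If $\sigma(0)=0$, then conjugation by $U(\sigma)$ fixes $A_0$
and sends $U_r$ to $U_{\sigma(r)}$.

\noindent $2^o$ For $b\in\cM_r$ one has $\tr(bU_r)=\tr(bA_0)$, that is,
$\tr(bX_r)=0$.
\end{lemma}

\begin{proof}
If $\sigma$ fixes $n,n'\ge1$, then conjugation by $(n,n')$ shows that
$\chi(\gamma_n\sigma)=\chi(\gamma_{n'}\sigma)$. So the matrix coefficients of
$U_n$ are eventually constant on a total set of vectors, which gives the weak
convergence. The same equality gives $2^o$ for $b=U(\sigma)$ with $\sigma(r)=r$,
and then for all $b\in\cM_r$ by normality. Part $1^o$ follows from
$\sigma\gamma_r\sigma^{-1}=\gamma_{\sigma(r)}$.
\end{proof}

By $2^o$, inside the trace of a word in $A_0$ and the $U_r$, any occurrence of
$A_0$ can be replaced by a generator which does not yet occur. For instance
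$\tr(A_0^m)=p_{m+1}$. Also, for $b,b',b''\in\cM_r$,
\begin{equation}\label{eq:XX}
\tr(bX_rb'X_rb'')=\tr(bU_rb'U_rb'')-\tr(bA_0b'A_0b'').
\end{equation}

\begin{notation}
A {\em paired word} is a word $W$ in a letter $\sa$ and in labels
$r\in\{1,2,\dots\}$, where each label that occurs does so exactly twice. For a
set $S$ of labels of $W$, let $W_S$ be obtained by replacing the labels in $S$
by $\sa$. Let $\bt(W)$ be the trace of the product given by the substitution
$\sa\mapsto A_0$, $r\mapsto X_r$. Define $\bu(W)$ in the same way, with
$r\mapsto U_r$. Applying \eqref{eq:XX} to each label gives
\begin{equation}\label{eq:tu}
\bt(W)=\sum_S(-1)^{|S|}\,\bu(W_S).
\end{equation}
Let $\cP_2(k)$ be the set of pair-partitions of $\{1,\dots,k\}$. Given integers
$m_0,\dots,m_k\ge0$ and $\rho\in\cP_2(k)$, we put
$W_\rho=\sa^{m_0}r_1\sa^{m_1}\cdots r_k\sa^{m_k}$, where two of the labels $r_j$
coincide exactly when their positions are paired by $\rho$. By Lemma
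\ref{lem:A0}, the choice of labels does not affect $\bt(W_\rho)$.
\end{notation}

\begin{proposition}\label{prop:limit}
For $t_1,\dots,t_k\ge0$,
\[
\lim_{n\to\infty}\tr\bigl(A_0^{m_0}s_n(t_1)A_0^{m_1}\cdots s_n(t_k)A_0^{m_k}\bigr)
=\sum_{\rho\in\cP_2(k)}\bt(W_\rho)\prod_{\{j,j'\}\in\rho}\min(t_j,t_{j'}).
\]
\end{proposition}

\begin{proof}
Expand the sums. Each resulting trace is at most $2^k$ in modulus, and it
vanishes if some $X_r$ occurs exactly once. There are $O(n^{(k-1)/2})$ terms
with fewer than $k/2$ distinct indices. In the remaining terms the indices are
paired by some $\rho$. Such a term equals $\bt(W_\rho)$, and there are
$n^{k/2}\bigl(\prod\min(t_j,t_{j'})+o(1)\bigr)$ of them.
\end{proof}

\section{The operators $M(h)$ and their Wick formula}

From now on, except in Section 6 and in the proof of Corollary \ref{cor:mix}, we
fix $\omega\in\Omega$ and take $\chi=\chi_\omega$.

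\begin{definition}\label{def:Mh}
Let $H$ be a separable real Hilbert space, with complexification $H_\bC$. Put
\[
V=\ell^2(I_o)\otimes\bigoplus_{m\ge0}H_\bC^{\otimes m},\qquad
K=V\otimes\ell^2(I)\otimes H_\bC .
\]
We identify the basis vector $e_i$ of $\ell^2(I_o)$ with the corresponding
vector in the summand $m=0$ of $V$. A vector in
$e_i\otimes H_\bC^{\otimes m}$ has parity $\ee_i$, and the parity of
$v\otimes e_i\otimes h\in K$ is that of $v$ multiplied by $\ee_i$. Let $\cF_m$
be the subspace of $\cF(K)$ with at most $m$ particles, and let
$\cD=\bigcup_m V\otimes\cF_m$.

For $i\in I$, let $P_i$ be the projection of $V\otimes\cF(K)$ onto
$e_i\otimes\cF(K)$, and put $A=\sum_{i\in I}x_iP_i$. For $h\in H$, let $L(h)$
act on $V$ by $e_i\otimes y\mapsto e_i\otimes(h\otimes y)$, and let
\[
B_i(h)(v\otimes\psi)=e_i\otimes c(v\otimes e_i\otimes h)\psi\qquad(i\in I).
\]
With $\eta=\sum_{i\in I}\ee_i\sqrt{w_i}\,e_i\otimes e_i$ and $\kappa$ as in
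\eqref{eq:eta}, we define on $\cD$
\begin{gather*}
\wC(h)=\sqrt\theta\,L(h)+\sum_{i\in I}\sqrt{w_i}\,B_i(h),\qquad
C(h)=\wC(h)-\kappa\,A\,c(\eta\otimes h),\\
M(h)=C(h)+C(h)^* .
\end{gather*}
Finally, put $\xi_i=e_i\otimes\Phi$ and
$\varphi_\omega(Y)=\sum_{i\in I_o}\pi_i\la Y\xi_i,\xi_i\ra$.
\end{definition}

For $H=\bR$ we have $V=\ell^2(T)$ and $L(1)+L(1)^*=\Delta$, while the
$(u,v)$-entry of $C(1)-\sqrt\theta L(1)$ is $c(\zeta_{u,v})$. Thus $M(1)$ is the
matrix $M$ of Definition \ref{def:matrix}. If $H'\subseteq H$, then the space
built on $H'$ is invariant under $A$, $C(h)$ and $C(h)^*$ for $h\in H'$. So
enlarging $H$ does not change moments.

\begin{lemma}\label{lem:bounds}
The series defining $\wC(h)$ converges in norm on each $V\otimes\cF_m$. The
operator $M(h)$ preserves $\cD$ and is essentially selfadjoint on it. Moreover
$\varphi_\omega(M^{2k})\le36^k\,k!$. Consequently $\mu_\omega$ has all
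exponential moments and is determined by its moments.
\end{lemma}

\begin{proof}
The map $f\otimes\psi\mapsto c(f)\psi$ has norm at most $\sqrt{m+1}$ on
$K\otimes\cF_m$, because its product with its adjoint is a restriction of the
number operator to $\cF_{m+1}$. The $B_i(h)$ have orthogonal ranges. Hence, for
$J\subseteq I$, the norm of $\sum_{i\in J}\sqrt{w_i}B_i(h)$ on $V\otimes\cF_m$
is at most $\|h\|\bigl((m+1)\sum_{i\in J}w_i\bigr)^{1/2}$. It follows that
$C(h)$ and $C(h)^*$ have norm at most $3\sqrt{m+1}\,\|h\|$ there, and so
\[
\|M(h)^k\psi\|\le(6\|h\|)^k\sqrt{(m+k)!/m!}\;\|\psi\|,\qquad
\psi\in V\otimes\cF_m .
\]
The case $m=0$ gives the moment bound. Every vector of $\cD$ is analytic for
$M(h)$, and a symmetric operator with a dense set of analytic vectors is
essentially selfadjoint \cite[Theorem X.39]{RS}.
\end{proof}

\begin{notation}
{\em (Bases and degrees.)}
Take $H$ infinite dimensional, with orthonormal basis $(h^{(r)})_{r\ge1}$. We
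write $L_r,B_{i,r},\wC_r,C_r$ for the operators at $h=h^{(r)}$. The space $V$
has an orthonormal basis $(e_u)$, where $u$ consists of an element of $I_o$ and
a finite string of labels. Let $ru$ be obtained by putting $r$ in front of the
string of $u$. With $f_{u,i,r}=e_u\otimes e_i\otimes h^{(r)}$ we have
\begin{equation}\label{eq:action}
\begin{gathered}
L_re_u=e_{ru},\qquad B_{i,r}(e_u\otimes\psi)=e_i\otimes c(f_{u,i,r})\psi,\\
B_{i,r}^*(e_u\otimes\psi)=\delta_{u,i}\sum_v e_v\otimes c(f_{v,i,r})^*\psi .
\end{gathered}
\end{equation}
Consider a vector $e_u\otimes c(f_{u_1,i_1,r_1})\cdots c(f_{u_m,i_m,r_m})\Phi$.
Its {\em $(r,o)$-degree} is the number of occurrences of $r$ in the strings of
$u,u_1,\dots,u_m$. For $i\in I$, its {\em $(r,i)$-degree} is the number of $j$
with $(i_j,r_j)=(i,r)$. Its {\em $r$-degree} is the sum of all these.

The operator $L_r$ raises the $(r,o)$-degree by one, and $B_{i,r}$ raises the
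$(r,i)$-degree by one. Each of them preserves the other $(s,j)$-degrees. The
operator $C_r$ raises the $r$-degree by one and preserves the $s$-degree for
$s\ne r$.

For a paired word $W$, let $\bt'(W)$ be the value of $\varphi_\omega$ on the
following product: $\sa$ becomes $A$, the right occurrence of $r$ becomes $C_r$,
and the left occurrence becomes $C_r^*$. Define $\bu'(W)$ in the same way, with
$\wC_r$ in place of $C_r$.
\end{notation}

\begin{proposition}\label{prop:wick}
For $h_1,\dots,h_k\in H$,
\[
\varphi_\omega\bigl(A^{m_0}M(h_1)A^{m_1}\cdots M(h_k)A^{m_k}\bigr)
=\sum_{\rho\in\cP_2(k)}\bt'(W_\rho)\prod_{\{j,j'\}\in\rho}\la h_j,h_{j'}\ra .
\]
\end{proposition}

\begin{proof}
An orthogonal map $R$ of $H$ induces a unitary on $V\otimes\cF(K)$ which fixes
the $\xi_i$, commutes with $A$, and conjugates $M(h)$ to $M(Rh)$. The left-hand
side is therefore an orthogonally invariant multilinear form. Restrict it to the
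span of $h_1,\dots,h_k,h^{(1)},\dots,h^{(k)}$. By the first fundamental theorem
for the orthogonal group \cite{We}, such a form is a linear combination of the
products $\prod_{\{j,j'\}\in\rho}\la h_j,h_{j'}\ra$, $\rho\in\cP_2(k)$.

The coefficient of $\rho$ is the value of the form when distinct vectors
$h^{(r)}$ are placed on the pairs of $\rho$. The $\xi_i$ have $r$-degree zero.
So in this value the right occurrence of $M(h^{(r)})$ contributes only through
$C_r$, and the left one only through $C_r^*$.
\end{proof}

\begin{lemma}\label{lem:centre}
For every paired word $W$ one has $\bt'(W)=\sum_S(-1)^{|S|}\,\bu'(W_S)$.
\end{lemma}

\begin{proof}
Put $c_r=c(\eta\otimes h^{(r)})$, so that $C_r=\wC_r-\kappa Ac_r$. Let $Y$ be a
product of copies of $A$ and of operators $C_s,C_s^*,\wC_s,\wC_s^*$ with
$s\ne r$. Then $Y$ preserves the $r$-degree. It also commutes with $c_r$ and
$c_r^*$, since $\eta\otimes h^{(r)}$ is even and is orthogonal to the vectors
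created or annihilated by $Y$.

On vectors of $r$-degree zero, \eqref{eq:action} gives $c_r^*\wC_r=A$. Taking
adjoints on that subspace gives $\wC_r^*c_r=A$, and we also have
$c_r^*c_r=1-\theta$ there. Thus, for $\psi\in\cD$ of $r$-degree zero,
\[
C_r^*YC_r\psi=\wC_r^*Y\wC_r\psi-\bigl(2\kappa-\kappa^2(1-\theta)\bigr)AYA\psi
=\wC_r^*Y\wC_r\psi-AYA\psi .
\]
Apply this to each label of $W$ in turn.
\end{proof}

In view of \eqref{eq:tu}, what remains is to prove that $\bu'=\bu$.

\section{Combinatorics: colourings, signs, and the proof of the main theorem}

\begin{notation}
{\em (Sites and tokens.)}
Fix a paired word $W$ of length $k$. Give every occurrence of $\sa$ a new label
of its own, called {\em single}; the original labels are called {\em double}. We
may assume that the labels are $1,\dots,\ell$. Let $r(1),\dots,r(k)$ be the
labels read from right to left. By Lemma \ref{lem:A0},
\[
\bu(W)=\chi_\omega(\tau),\qquad\text{where }
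\tau=\gamma_{r(k)}\cdots\gamma_{r(1)} .
\]
Consider sites $0,1,\dots,\ell$, where site $r$ initially holds a token
numbered $r$. At step $t$ we {\em visit} site $r(t)$ and exchange its token with
the one at site $0$. Token $r$ then ends at site $\tau(r)$.

For $r\ge1$, let $r^-$ be the token at site $0$ just before the first visit to
$r$. Let $r^+$ be the token at site $0$ just before the last visit to $r$. Thus
$r^+=\tau^{-1}(r)$. If $r$ is double, then site $r$ holds $r^-$ between its two
visits. If $r$ is single, then $r^+=r^-\ne r$.

A {\em colouring} is a map $g:\{0,\dots,\ell\}\to I_o$. It is {\em admissible}
if $g\circ\tau=g$ and $\tau$ fixes every point of colour $o$. Equivalently, for
every $r\ge1$,
\begin{equation}\label{eq:adm}
g(r^+)=g(r),\qquad\text{and}\qquad r^+=r\ \text{ if }g(r)=o .
\end{equation}
(The condition at $0$ follows from the others, by going around the cycle of
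$\tau$ through $0$.) We put $O_g=\{r:\ee_{g(r)}=-1\}$ and
$\pi(g)=\prod_{r=0}^\ell\pi_{g(r)}$.
\end{notation}

\begin{lemma}\label{lem:colour}
One has $\chi_\omega(\tau)=\sum_{g\ \mathrm{admissible}}\sgn(\tau|_{O_g})\,\pi(g)$.
\end{lemma}

\begin{proof}
The sum factors over the orbits of $\tau$ in $\{0,\dots,\ell\}$. An orbit of
size $m\ge2$ contributes $\sum_{i\in I}\ee_i^{m-1}w_i^m=p_m$. A fixed point
contributes $\sum_{i\in I}w_i+\theta=1$.
\end{proof}

We now expand $\bu'(W)$ over the same colourings. For a colouring $g$ and
$r=r(t)$, define an operator $Y_t$ by the table
\[
\begin{array}{l|cc}
& g(r)=i\in I & g(r)=o\\ \hline
r\text{ double, first visit} & B_{i,r} & L_r\\
r\text{ double, second visit} & B_{i,r}^* & L_r^*\\
r\text{ single} & \ee_iP_i & 0
\end{array}
\]
Substitute the series for $\wC_r$, $\wC_r^*$ and $A=\sum w_i\ee_iP_i$ into
$\bu'(W)$. By counting $(r,i)$-degrees, a term vanishes unless the two
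occurrences of each double label use the same $i\in I_o$. Hence
\begin{equation}\label{eq:expand}
\bu'(W)=\sum_g\pi(g)\,\la Y_k\cdots Y_1\xi_{g(0)},\xi_{g(0)}\ra .
\end{equation}

To evaluate the terms, we attach to each token $r$ a basis index $u(r)$ of $V$:
\[
u(r)=\begin{cases}
g(r)&\text{if $r=0$ or $g(r)\in I$},\\
r\,u(r^-)&\text{otherwise}.
\end{cases}
\]
This recursion terminates, since $r^-$ is either $0$ or a label first visited
before $r$. Two properties follow at once.

\smallskip
(i) For $i\in I$, one has $u(s)=i$ if and only if $g(s)=i$.

(ii) The string of $u(s)$ begins with $r$ if and only if $s=r$ and $g(r)=o$.

\smallskip\noindent
For a double label $r$ with $g(r)\in I$, we put $f_r=f_{u(r^-),g(r),r}$, and we
call $r$ {\em odd} if $f_r$ is odd. Two double labels {\em cross} if their
occurrences alternate. Let $\mathrm{cr}(g)$ be the number of crossing pairs of
odd labels.

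\begin{lemma}\label{lem:amp}
The inner product in \eqref{eq:expand} is $0$ if $g$ is not admissible. If $g$
is admissible, it equals
\begin{equation}\label{eq:sign}
(-1)^{\mathrm{cr}(g)}\prod_{r\ \mathrm{single}}\ee_{g(r)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_t$ be the token at site $0$ after step $t$. We prove the following by
induction on $t$. If \eqref{eq:adm} fails for a label whose last visit is among
the first $t$ steps, then $Y_t\cdots Y_1\xi_{g(0)}=0$. Otherwise
\[
Y_t\cdots Y_1\xi_{g(0)}=\pm\,e_{u(y_t)}\otimes\Bigl(\prod_r c(f_r)\Bigr)\Phi,
\]
where the product is over the double labels with $g(r)\in I$ that have been
visited exactly once. This is clear for $t=0$. For the induction step put
$r=r(t)$ and use \eqref{eq:action}.

At the first visit to a double label we have $y_{t-1}=r^-$ and $y_t=r$. The
operator $Y_t$ changes $e_{u(r^-)}$ into $e_{u(r)}$, and it applies $c(f_r)$ if
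$g(r)\in I$.

At the second visit we have $y_{t-1}=r^+$ and $y_t=r^-$. Suppose $g(r)=i\in I$.
By (i), $B_{i,r}^*$ gives $0$ unless $g(r^+)=i$. In that case the only particle
it can annihilate is $f_r$, so it applies $c(f_r)^*$ and produces $e_{u(r^-)}$.
Suppose instead that $g(r)=o$. By (ii), $L_r^*$ gives $0$ unless $r^+=r$, and in
that case it produces $e_{u(r^-)}$.

At a single label we have $y_{t-1}=r^+$ and $y_t=r$. If $g(r)=o$, then
\eqref{eq:adm} fails and $Y_t=0$. If $g(r)=i\in I$, then $Y_t$ gives $0$ unless
$g(r^+)=i$. In that case it multiplies by $\ee_i$, and $u(y_t)=i=u(y_{t-1})$.
This completes the induction.

If $g$ is admissible, then $y_k=\tau^{-1}(0)$ satisfies $u(y_k)=g(0)$. The
inner product is then the product of the $\ee_{g(r)}$ over single labels,
multiplied by the vacuum expectation of a word in the $c(f_r)$ and $c(f_r)^*$.
In this word each of the orthonormal vectors $f_r$ is created once and later
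annihilated once. The expectation is therefore $(-1)^{\mathrm{cr}(g)}$.
\end{proof}

\begin{lemma}\label{lem:sign}
For admissible $g$, the number \eqref{eq:sign} equals $\sgn(\tau|_{O_g})$.
\end{lemma}

\begin{proof}
{\em Step 1: removing the colour $o$.}
Put $N=\{0\}\cup g^{-1}(I)$. Let $\tau'$ be obtained from the product defining
$\tau$ by deleting the factors $\gamma_r$ with $r\notin N$. Define the
{\em root} of a token by $\bar r=r$ for $r\in N$, and
$\bar r=\overline{r^-}$ otherwise. Then $e_{u(r)}$ has parity $\ee_{g(\bar r)}$.

A visit to a site $r\notin N$ exchanges the tokens $r$ and $r^-$. This holds at
the first visit by definition, and at the second by \eqref{eq:adm}. These two
tokens have the same root. So the roots of the tokens at the sites in $N$ move
exactly as the tokens do for the shortened product $\tau'$. At the end, the
sites in $N$ hold tokens from $N$, which are their own roots. Hence
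$\tau'=\tau$ on $N$.

\smallskip
{\em Step 2: computing the sign.}
Let the permutations of $N$ act on the exterior algebra over a space with
orthonormal basis $(z_r)_{r\in N}$. Let $\phi_r$ be the sum of the creation and
annihilation operators of $z_r$. The $\phi_r$ anticommute and have square $1$.
On a wedge product of basis vectors, $\gamma_r$ acts as
\[
\begin{array}{cl}
1&\text{if neither $z_0$ nor $z_r$ occurs},\\
-1&\text{if both occur},\\
\phi_r\phi_0&\text{if only $z_0$ occurs},\\
-\phi_r\phi_0&\text{if only $z_r$ occurs}.
\end{array}
\]
Apply the factors of $\tau'$ one at a time to $\bigwedge_{r\in O_g}z_r$. By
Step 1, the total effect is multiplication by $\sgn(\tau|_{O_g})$. At each
stage, $z_s$ occurs exactly when the token at site $s$ has its root in $O_g$.

By \eqref{eq:adm}, a single label $r$ exchanges two tokens of colour $g(r)$, so
it contributes $\ee_{g(r)}$. Now let $r\in N$ be double. At its first visit,
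sites $0$ and $r$ have the parities of $e_{u(r^-)}$ and $e_{g(r)}$, in this
order. At its second visit they have the same parities in the opposite order. If
$r$ is not odd, it therefore contributes $\ee_{g(r)}^2=1$. If $r$ is odd, one
visit contributes $\phi_r\phi_0$ and the other $-\phi_r\phi_0$.

Suppose there are $q$ odd labels, and list their $2q$ occurrences from left to
right as $b_1,\dots,b_{2q}$. Since
$\phi_b\phi_0\phi_{b'}\phi_0=-\phi_b\phi_{b'}$ for $b,b'\ne0$, their total
contribution is
\[
(-1)^q(\phi_{b_1}\phi_0)\cdots(\phi_{b_{2q}}\phi_0)
=\phi_{b_1}\cdots\phi_{b_{2q}}=(-1)^{\mathrm{cr}(g)} .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:process} and \ref{thm:main}]
Equation \eqref{eq:expand} and Lemmas \ref{lem:colour}--\ref{lem:sign} show that
$\bu'(W)=\bu(W)$ for every paired word. By \eqref{eq:tu} and Lemma
\ref{lem:centre}, $\bt'=\bt$. Since $\la1_{[0,t]},1_{[0,t']}\ra=\min(t,t')$, the
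right-hand sides in Propositions \ref{prop:limit} and \ref{prop:wick} agree.
This proves Theorem \ref{thm:process}. Taking $t=1$, we find that $\mu_n$
converges in moments to $\mu_\omega$. The convergence is also weak, because
$\mu_\omega$ is determined by its moments.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:mix}]
By \eqref{eq:tu} and Proposition \ref{prop:limit}, each moment of $\mu_n$, and
its limit, is a finite linear combination of values of $\chi$. The coefficients
do not depend on $\chi$. By \eqref{eq:chi}, the moments of $\mu_\omega$ are then
continuous in $\omega$, which gives weak continuity. By linearity, the limit
moments for $\chi$ are those of $\mu_\chi$. They satisfy the bound of Lemma
\ref{lem:bounds}, so they determine $\mu_\chi$.
\end{proof}

\section{The rate of convergence}

We use Lindeberg's replacement method. For earlier non-commutative versions of
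it see \cite{Ka,BC,BM}. Here $\chi$ is any character, and we put
$\mathsf v=1-p_3$.

\begin{proof}[\bf Proof of Theorem \ref{thm:rate}]
{\em Low moments.} By \eqref{eq:XX}, $\tr(X_1^2)=\mathsf v$. Hence $\mu_n$ and
$\mu_\chi$ are centred with variance $\mathsf v$, and
$\|X_1\|_3^3\le2\mathsf v$. Also
\[
\tr(X_1^2X_2^2)=\tr\bigl((1-A_0^2)^2\bigr)\le\mathsf v,\qquad
|\tr(X_1X_2X_1X_2)|\le\|X_1X_2\|_2^2\le\mathsf v .
\]
So the fourth moment of $\mu_\chi$ is at most $3\mathsf v$. By Cauchy--Schwarz
and convergence of moments,
\begin{equation}\label{eq:third}
\limsup_{m\to\infty}\int|y|^3\,d\mu_m(y)\le\sqrt3\,\mathsf v .
\end{equation}

{\em Lower bound.} The third moment of $\mu_\chi$ is $0$. By Lemma
\ref{lem:A0}, that of $\mu_n$ is
\[
n^{-1/2}\tr(X_1^3)=n^{-1/2}(p_2-3p_2+3p_4-p_4)=2(p_4-p_2)/\sqrt n .
\]
The lower bound follows by letting $t\to0$.

\smallskip
{\em Upper bound.} Fix $n$ and $m$. Choose disjoint sets $J_1,\dots,J_n$, each
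consisting of $m$ integers larger than $n$, and put
$Z_j=m^{-1/2}\sum_{r\in J_j}X_r$. Then $Z_j$ has law $\mu_m$, and
$n^{-1/2}\sum_jZ_j$ has law $\mu_{nm}$. For a fixed $j$ and $Z\in\{X_j,Z_j\}$,
put
\[
R=n^{-1/2}\Bigl(\sum_{l<j}Z_l+\sum_{l>j}X_l\Bigr),\qquad
F_Z(s)=\tr\,e^{\ii t(R+sZ)} .
\]
Duhamel's formula gives
\[
F_Z^{(k)}(s)=k!\,(\ii t)^k\int
\tr\bigl(e^{\ii u_0t(R+sZ)}Z\cdots Z\,e^{\ii u_kt(R+sZ)}\bigr)\,du ,
\]
with $k$ factors $Z$. The integral is over the simplex $u_l\ge0$,
$\sum u_l=1$, of volume $1/k!$. By H\"older's inequality,
$|F_Z'''(s)|\le|t|^3\|Z\|_3^3$.

Let $b,b',b''$ be functions of $R$, and let $r,r'\in\{j\}\cup J_j$. By Lemma
\ref{lem:A0}, $\tr(bX_rb')=0$. By the same lemma, $\tr(bX_rb'X_{r'}b'')$ is zero
for $r\ne r'$, and does not depend on $r$ when $r=r'$. Therefore $F_{X_j}$ and
$F_{Z_j}$ have the same derivatives of order $0,1,2$ at $s=0$. We apply Taylor's
formula at $s=n^{-1/2}$ and sum over $j$, obtaining
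\[
|\widehat{\mu_n}(t)-\widehat{\mu_{nm}}(t)|\le
\frac{|t|^3}{6\sqrt n}\Bigl(2\mathsf v+\int|y|^3\,d\mu_m(y)\Bigr).
\]
Now let $m\to\infty$, and use \eqref{eq:third} together with $2+\sqrt3<4$.
\end{proof}

\section{Absolute continuity of the limit law}

We return to Definition \ref{def:matrix}, and we write $M$ also for the
selfadjoint closure. Let $\lambda_i$ be the spectral measure of $M$ at $\xi_i$,
so that $\mu_\omega=\sum_{i\in I_o}\pi_i\lambda_i$. For a non-zero eigenvalue
$x$ of $A$, put $I_x=\{i\in I:x_i=x\}$, $n_x=|I_x|$ and
$Q_x=\sum_{i\in I_x}P_i$.

By Theorem \ref{thm:process}, $\varphi_\omega$ is a trace on the algebra
generated by $A$ and $M$. Since $x$ is isolated in the spectrum of $A$, the
projection $Q_x$ is a norm limit of polynomials in $A$. Therefore
\begin{equation}\label{eq:cyc}
\varphi_\omega(M^jQ_xM^{j'})=\varphi_\omega(Q_xM^{j+j'}),\qquad j,j'\ge0 .
\end{equation}

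The next lemma averages over the diagonal entries, in the manner of Wegner's
estimate \cite{Weg}. The relation $\sum\ee_ia_{i,i}=0$, which holds when
$\theta=0$, is the reason why it gives only a signed combination of the
$\lambda_i$.

\begin{lemma}\label{lem:ibp}
For each non-zero eigenvalue $x$ of $A$, the signed measure
\[
\nu_x=\frac{x}{n_x}\sum_{i\in I_x}\lambda_i-\sum_{i\in I}w_ix_i\lambda_i
\]
is absolutely continuous.
\end{lemma}

\begin{proof}
Consider the even vector $\zeta=(n_xx)^{-1}\sum_{i\in I_x}\zeta_{i,i}$. By
\eqref{eq:gram}, on $\cD$ we have
\[
c(\zeta)^*M-Mc(\zeta)^*=D,\qquad\text{where } D=\frac{\sgn(x)}{n_x}Q_x-A .
\]
Define a complex measure by
$\nu(E)=\sum_{i\in I_o}\pi_i\la1_E(M)\xi_i,e_i\otimes\zeta\ra$. It has all
exponential moments, by Cauchy--Schwarz and Lemma \ref{lem:bounds}. Using
$c(\zeta)^*\xi_i=0$ and \eqref{eq:cyc}, we get $\nu(\bR)=0$ and, for $k\ge1$,
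\[
\int y^k\,d\nu=\varphi_\omega\bigl(c(\zeta)^*M^k\bigr)
=k\,\varphi_\omega(DM^{k-1})=k\int y^{k-1}\,d\nu_x .
\]
Hence $\widehat\nu(t)=\ii t\,\widehat{\nu_x}(t)$. So the distributional
derivative of $\nu_x$ is the finite measure $-\nu$, and $\nu_x$ has a density.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ac}]
If $\alpha_1=1$ or $\beta_1=1$, then the variance $1-p_3$ is zero. If
$\theta=1$, then $\mu_\omega$ is the semicircle law. We assume from now on that
$I\ne\emptyset$ and that all $w_i<1$.

\smallskip
{\em Unbounded support.} Fix $i\in I$. Project $M^k\xi_i$ onto the tensor
product of $e_i$ with the $k$-particle space over the closed span of the
$f_{j,j}$. The result is $e_i\otimes c(\zeta_{i,i})^k\Phi$. Thus
$\int y^{2k}\,d\lambda_i\ge k!\,(w_i-w_i^2)^k$, and the support is unbounded.

\smallskip
For absolute continuity, let $E$ be a bounded Borel set of Lebesgue measure
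zero. We show that $\mu_\omega(E)=0$.

\smallskip
{\em Case 1: $\theta>0$, or $I$ is infinite, or both signs $\ee_i$ occur in
$I$.} Put $b=\sum_{i\in I}w_ix_i\lambda_i(E)$. By Lemma \ref{lem:ibp},
\begin{equation}\label{eq:b}
\frac{x}{n_x}\sum_{i\in I_x}\lambda_i(E)=b\qquad\text{for every }x .
\end{equation}
Multiplying by $n_x|x|$ and summing over $x$ gives $b=(1-\theta)b$, so $b=0$ if
$\theta>0$. If $I$ is infinite, then $|b|\le|x|$ for arbitrarily small $|x|$. If
both signs occur, then $b\ge0$ and $b\le0$. In each case $b=0$, and
\eqref{eq:b} gives $\lambda_i(E)=0$ for all $i\in I$.

It remains to treat $\lambda_o$ when $\theta>0$. For a polynomial $f$,
\eqref{eq:cyc} gives
\[
\sum_{i\in I_o}\pi_i\|Q_xf(M)\xi_i\|^2=\sum_{i\in I_x}w_i\int|f|^2\,d\lambda_i .
\]
Polynomials are dense in $L^2(\mu_\omega)$, since $\mu_\omega$ has exponential
moments. So this identity extends to $f(y)=y^k1_E(y)$. With
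$\psi=1_E(M)\xi_o$ and $P=\sum_{i\in I}P_i$, it says that $PM^k\psi=0$ for all
$k\ge0$.

The entries $a_{u,v}$ vanish for $u,v\notin I$. Hence the compression of $M$ to
$\ker P$ agrees on $\cD\cap\ker P$ with the compression $\Delta_0$ of
$\sqrt\theta\,\Delta$. Taking inner products with vectors of $\cD\cap\ker P$,
we find by induction that $M^k\psi=\Delta_0^k\psi$. So $\psi$ has the same
spectral measure for $M$ and for $\Delta_0$. The first is carried by $E$. The
second is absolutely continuous, because $\Delta_0$ is a direct sum of copies of
$\sqrt\theta$ times the adjacency operator of a half-line. Thus $\psi=0$, that
is, $\lambda_o(E)=0$.

\smallskip
{\em Case 2: $\theta=0$, $I=\{1,\dots,d\}$ with $d\ge2$, and all signs are
equal.} By Remark \ref{rem:entries} and Example \ref{ex}, $\mu_\omega$ is the
law of a traceless CCR-GUE matrix. The joint moments of the entries of such a
matrix do not depend on the realization \cite[Proposition 8.4]{CKN}, and we use
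the following one.

The diagonal entries, and the entries $a_{i,j}$ with $w_i=w_j$, are classical
Gaussian variables. For $w_i>w_j$ we take $a_{i,j}=\sqrt{w_i-w_j}\,b_{i,j}^*$.
Here the $b_{i,j}$ are the annihilation operators of independent oscillators, in
the state where $N_{i,j}=b_{i,j}^*b_{i,j}$ is geometric with ratio $w_j/w_i$.
This gives the required commutation relation, and
$\varphi(a_{i,j}^m(a_{i,j}^*)^{m'})=\delta_{m,m'}\,m!\,w_j^m$.

For fixed values of the classical variables, the matrix commutes with
\[
\sum_{w_i>w_j}(w_i-w_j)N_{i,j}-\mathrm{diag}(w_1,\dots,w_d),
\]
whose eigenspaces are finite dimensional. Thus $\mu_\omega$ is an average of
spectral measures of countably many finite Hermitian blocks.

Put $s=a_{1,1}$. By Gaussian regression, the matrix can be written as $M'+sD'$,
where $M'$ is independent of $s$ and
\[
D'=\mathrm{diag}\Bigl(1,\frac{-w_2}{1-w_1},\dots,\frac{-w_d}{1-w_1}\Bigr).
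\]
Fix $M'$ and a block. The eigenvalues of a finite Hermitian pencil can be
labelled so as to be real analytic in $s$ \cite[Theorem II.6.1]{Kato}. None of
them is constant, since $D'$ is invertible. Hence the set of $s$ for which some
eigenvalue lies in $E$ has measure zero. As $s$ has a density,
$\mu_\omega(E)=0$.
\end{proof}

\begin{remark}
The density need not be bounded. Let $\alpha_1>\alpha_2>0$ with
$\alpha_1+\alpha_2=1$. The square of the $2\times2$ corner of $M$ is diagonal.
The realization in Case 2 then shows that $\mu_\omega$ is the symmetric law of
$\pm(s^2+(\alpha_1-\alpha_2)N)^{1/2}$. Here $s$ is a centred Gaussian variable,
and $N$ is independent of $s$ and takes every value in $\bN_0$ with positive
probability. The density is unbounded near each of the points
$\pm\sqrt{(\alpha_1-\alpha_2)m}$, $m\ge1$.
\end{remark}

\end{document}
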